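# Transmission through a nonlinear randomly layered slab at fixed input

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a time harmonic wave of given amplitude that falls on a randomly layered slab of length $L$ with a focusing Kerr nonlinearity. This fixed input problem has in general many solutions, and it is commonly expected that their transmission coefficients decay with $L$, as they do in linear media. We show that this is false for layers with Poisson interfaces and independent coefficients, however weak the nonlinearity and however strong the disorder. With probability tending to one, any given subinterval of $(0,1)$ contains the transmission coefficients of at least $e^{cL}$ solutions. In particular, the largest transmission coefficient tends to one. Localization survives on the lowest branch: the smallest transmission coefficient equals that of the linear slab, up to a factor whose logarithm is tight. We also show that the exponential order of the number of solutions is sharp for almost every incident amplitude.

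## 1. Introduction

We study the transmission of a plane wave through a long, randomly layered slab whose index of refraction increases with the intensity of the wave. In a linear slab the transmission coefficient decays like $e^{-2\gamma L}$, where $L$ is the length and $\gamma>0$ is the Lyapunov exponent [1, 7]. The question is what becomes of this decay in the presence of nonlinearity.

The question can be posed in two ways. In the *fixed output* problem the transmitted amplitude is given, and the field solves an initial value problem. Devillard and Souillard [2] showed that the transmission coefficient then still tends to zero, but only polynomially. In the *fixed input* problem the incident amplitude is given, as it is in an experiment. This is a nonlinear boundary value problem, and its solution is not unique.

The fixed input problem has been considered since the 1980s. We refer to Doucot and Rammal [4], to the analytical and numerical study of Knapp, Papanicolaou and White [11], and to the review [9]. It is usually associated with exponential localization [10]. Computations on lattices, which follow the solution with the smallest output, find exponential decay, at a rate that exceeds the linear one for the lengths considered [14, 15]. The bistability of individual resonances is described in [16]. For diffusive media in three dimensions, Spivak and Zyuzin [17] predicted by a diagrammatic argument that the number of solutions grows exponentially with the size of the sample. We know of no earlier theorem that determines the extreme transmission coefficients, or the growth of the number of solutions, when $L\to\infty$ with all other parameters fixed.

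We answer these questions for a focusing nonlinearity and layers with Poisson interfaces. Our main result is that the set of transmission coefficients converges to the whole interval $[0,1]$, and that each part of this interval is reached by exponentially many solutions. We also prove that the lowest solution is localized, with exactly the linear decay rate.

The proof views the range as the time variable of a randomly modulated oscillator. Resonant stretches of the medium feed energy to some orbits and take it from others, and in this way they stretch the curve of outgoing waves. A topological argument shows that no other stretch of the medium can undo this completely. The tools have classical origins. Action and angle variables for superlinear oscillators are used as in [3]. Bounded orbits are obtained by minimizing the action, as in Aubry–Mather theory [13] and its nonperiodic versions [5, 12]. The topological argument is an instance of Ważewski's principle [18], the resonant modulation is a form of autoresonance [6], and recurrence is derived from a sector condition, as in [8].

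Section 2 describes the model and reduces it to a shooting problem. The results are stated and discussed in section 3 and proved in section 4, apart from two lemmas that are left to the appendices. Section 5 is a summary.

## 2. Formulation of the problem

The field $\psi$ is continuously differentiable and satisfies
$$
\psi''+\big[q(x)+\beta|\psi|^2\big]\psi=0,\qquad 0<x<L, \tag{2.1}
$$
with $\beta>0$. Outside the slab the medium is linear, with wavenumber $k>0$. A wave of amplitude $A>0$ arrives from the right, so that
$$
\psi=A_te^{-ikx}\quad (x\le0),\qquad \psi=Ae^{-ik(x-L)}+A_re^{ik(x-L)}\quad(x\ge L). \tag{2.2}
$$
The amplitudes $A_t$ and $A_r$ are unknown, and the transmission coefficient is $T=|A_t|^2/A^2$. Multiplying $\psi$ by $\sqrt\beta$, we may take $\beta=1$. Weak nonlinearity then corresponds to small $A$.

### 2.1. Random model of the layers

The interfaces form a Poisson process of rate $\lambda>0$. The coefficient $q$ is constant in each layer. Its values are independent of each other and of the interfaces, and have a common law $\nu$. We assume only that $\nu$ has compact support and is not a point mass. Let $q_-<q_+$ be the extreme points of the support, and put
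$$
q_c=(q_++q_-)/2,\qquad \delta=(q_+-q_-)/2 .
$$
We denote by $\mathcal F_x$ the $\sigma$-algebra generated by the medium in $[0,x]$. The processes $q(x)$ and $q(L-x)$ have the same law on $[0,L]$.

A *profile* is any measurable function with values in $[q_-,q_+]$. The distance between two profiles on an interval $[x_0,x_1]$ is $\sup_x|\int_{x_0}^x(q-\tilde q)|$.

### 2.2. The shooting problem

The flux $J=-\operatorname{Im}(\bar\psi\psi')$ is constant, and $J=k|A_t|^2=k(A^2-|A_r|^2)$. We remove the phase of $\psi$ by introducing
$$
\rho=|\psi|^2,\qquad \sigma=\rho',\qquad H=|\psi'|^2+|\psi|^4/2 .
$$
These variables satisfy
$$
\rho'=\sigma,\qquad \sigma'=2H-2q\rho-3\rho^2,\qquad H'=-q\sigma, \tag{2.3}
$$
and $J^2=\rho(H-\rho^2/2)-\sigma^2/4$. Let $X\subset\mathbb R^3$ be the set of points $z=(\rho,\sigma,H)$ that come from pairs $(\psi,\psi')\neq0$ with $0\le J\le kA^2$. Let $X_J$ be its slice of flux $J$. Since $|\sigma|\le CH^{3/4}$, we have
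$$
|(H^{1/4})'|\le C, \tag{2.4}
$$
so the flow $\Phi_{x_0,x_1}:X\to X$ of (2.3) is globally defined for every profile.

For $J>0$ the modulus $a=|\psi|$ solves
$$
a''=-qa-a^3+J^2/a^3 . \tag{2.5}
$$
This identifies $X_J$ with the half plane $\{(a,a'):a>0\}$. The flow is Hamiltonian there, with energy $H+q\rho$ and area form $2\,da\wedge da'$.

The outgoing waves and their images form the curves
$$
\Gamma_0(J)=\Big(\frac Jk,\ 0,\ kJ+\frac{J^2}{2k^2}\Big),\qquad \Gamma_x(J)=\Phi_{0,x}\Gamma_0(J).
$$
The incident intensity that corresponds to a state $z$ at $x=L$ is
$$
\mathcal I(z)=\frac{|\psi'-ik\psi|^2}{4k^2}=\frac{H-\rho^2/2+k^2\rho+2kJ}{4k^2}. \tag{2.6}
$$
It is comparable to $|\psi|^2+|\psi'|^2$, and for $J>0$ its minimum on $X_J$ is $J/k$. The solutions of (2.1)–(2.2) are in one to one correspondence with the roots of
$$
\mathcal I(\Gamma_L(J))=A^2,\qquad 0<J\le kA^2, \tag{2.7}
$$
and $T=J/(kA^2)$. The left hand side is analytic in $J$, vanishes at $J=0$, and is at least $J/k$. Hence the set of solutions is finite and not empty.

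**Lemma 2.1.** *(i) On a bounded range interval the orbits depend continuously on the profile, uniformly for initial points in compact sets.*

*(ii) For every neighborhood of a profile on $[0,\ell]$ there is $\alpha>0$ such that, given $\mathcal F_x$, the function $q(x+\cdot)$ belongs to this neighborhood with probability at least $\alpha$.*

*Proof.* The orbits are bounded and uniformly Lipschitz by (2.4), and (2.3) is affine in $q$. When the profiles and the initial points converge, every limit of the orbits therefore solves the limit equation. This gives (i).

Any profile can be approximated by a step function with values $q_\pm$. Consider the event that there is exactly one interface shortly after the beginning of each step, that there are no others, and that the new values are close to the required ones. This event has positive probability and is independent of $\mathcal F_x$, which gives (ii). $\square$

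## 3. Statement of results

Let $\mathcal T_L\subset(0,1]$ be the set of transmission coefficients of all solutions of (2.1)–(2.2). The parameters $k,A,\lambda,\nu$ are arbitrary and fixed.

### 3.1. The transmission coefficients

**Theorem 3.1.** *There are constants $c,C>0$ such that, for every nonempty open interval $U\subset(0,1)$, the following holds with probability tending to one as $L\to\infty$. Problem (2.1)–(2.2) has at least $e^{cL}$ solutions with*
$$
T\in U\qquad\text{and}\qquad \frac1L\int_0^L\big(|\psi'|^2+|\psi|^4\big)\,dx\le C. \tag{3.1}
$$
*In particular, $\mathcal T_L\to[0,1]$ in the Hausdorff distance and $\max\mathcal T_L\to1$, in probability.*

Let $T_L^{\rm lin}$ be the transmission coefficient of the same slab without the nonlinear term.

**Theorem 3.2.** *The random variables $\log(\min\mathcal T_L/T_L^{\rm lin})$ are tight as $L\to\infty$. In particular, $L^{-1}\log\min\mathcal T_L\to-2\gamma$ in probability, where $\gamma>0$ is the Lyapunov exponent of $\psi''+q\psi=0$.*

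### 3.2. The number of solutions

Let $N_L(A)$ be the total number of solutions with incident amplitude $A$.

**Proposition 3.3.** *For every $A_1>0$ there is $C$ such that, for every realization of the medium and every $L$,*
$$
\int_0^{A_1}N_L(A)\,A\,dA\le Ce^{CL}.
$$
*Consequently, for almost every $A\le A_1$ we have $N_L(A)\le e^{(C+1)L}$ for all large integers $L$.*

### 3.3. Interpretation of the results

The two theorems show that localization at fixed input is a property of the branch that is selected. On the lowest branch the nonlinearity does not change the localization length. Other branches pass almost all the incident energy through the same slab.

There is no conflict with the decay at fixed output [2]. That result concerns an output chosen independently of the medium, whereas the outputs in Theorem 3.1 depend on the realization. By (3.1), high transmission does not require a mean energy density that grows with $L$.

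The sign of the nonlinearity matters. For $\beta=-1$, in a layer with $q\le0$, a solution with flux $J\ge J_1>0$ satisfies
$$
a''\ge a^3+J_1^2/a^3\ge c(1+a^3).
$$
In the direction in which $a$ increases, it blows up within a distance that depends only on $J_1$. If $\nu$ charges $(-\infty,0]$, then arbitrarily thick layers of this kind occur, and $\max\mathcal T_L\to0$ almost surely.

## 4. Proof of results

An *arc* is a continuous map of a compact interval into $X$. A *subarc* is its restriction to a subinterval, and subarcs are *disjoint* when these subintervals are.

We introduce in section 4.1 a window of high energies in which the oscillator resembles a forced pendulum. In section 4.2 we define a class of arcs that no medium can expel from the window, and in section 4.3 we show that the random medium keeps producing such arcs. The results are derived in sections 4.4–4.6.

### 4.1. Coordinates at high energy

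For $q=0$ the energy $H$ is constant, and $\rho=H^{1/2}P(H^{1/4}x)$, where
$$
P''=2-3P^2,\qquad (P')^2=4P-2P^3-4j,\qquad j=J^2H^{-3/2}.
$$
For $j=0$ there is a periodic solution that oscillates between the simple roots $0$ and $\sqrt2$. It continues smoothly to all small $j$, of either sign. Write it as $P(y)=F(b(j)y,j)$, where $b(j)>0$ and $F(\cdot,j)$ is even, has period one, and increases on $[0,1/2]$. The formulas
$$
\rho=H^{1/2}F(\theta,j),\qquad \sigma=H^{3/4}b(j)\,\partial_\theta F(\theta,j)
$$
define smooth coordinates $(\theta \bmod 1,H,J^2)$ in a neighborhood of the part of $X$ where $H$ is large. Along arcs and orbits we use a continuous real lift of $\theta$.

Time and energy are conjugate variables, so the area form is $d\theta\wedge dH/(H^{1/4}b(j))$. With $e=H^{1/4}$, the equations of motion for a general profile are
$$
\theta'=e\,b+\frac{q\,b}{2e}\,(F-3j\,\partial_jF),\qquad e'=-\frac{q\,b}{4}\,\partial_\theta F,\qquad j=J^2e^{-6}. \tag{4.1}
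$$
They hold for $J=0$ by continuity.

Let $\varepsilon$ be a small parameter and define the rescaled action
$$
p=\varepsilon^2\int_{\varepsilon^{-4}}^H\frac{dH_1}{H_1^{1/4}\,b(J^2H_1^{-3/2})} .
$$
Then $\theta'=\partial_ph$ and $p'=-\partial_\theta h$, with $h=\varepsilon^2(H+q\rho)-\varepsilon^{-2}$. The quantity $\varepsilon^4H$ is a smooth function of $(\varepsilon p,\varepsilon^6J^2)$. It equals $1$ at $p=0$, and it equals $(1+\frac34b(0)\varepsilon p)^{4/3}$ at $J=0$. Taylor's formula gives
$$
h=\omega p+\frac\kappa2p^2+qf(\theta)+h_1,\qquad \omega=\frac{b(0)}\varepsilon,\quad \kappa=\frac{b(0)^2}4,\quad f=F(\cdot,0). \tag{4.2}
$$
For bounded $p$, the remainder $h_1$ and its derivatives in $(\theta,p,J)$ up to order two are $O(\varepsilon)$.

The *window* is the compact set $\mathcal W=\{z\in X:|p|\le M\}$. We multiply $h_1$ by a cutoff in $p$ that equals one for $|p|\le M$ and zero for $|p|\ge M+1$. This defines a *model system* on the whole $(\theta,p)$ plane, which agrees with (2.3) in the window. Let $C_f=1+\max|q_\pm|\,\|f\|_{C^1}$. For any $M$ and all small enough $\varepsilon$, the model satisfies
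$$
\Big|h-\omega p-\frac\kappa2p^2\Big|\le C_f,\quad |\partial_\theta h|\le C_f,\quad |\partial_ph-\omega-\kappa p|\le1,\quad \frac\kappa2\le\partial_p^2h\le2\kappa, \tag{4.3}
$$
and $\mathcal I>A^2$ on $\mathcal W$.

The constants $C_0,B,W,C_1,\eta$ introduced below depend only on $\kappa$, $f$ and $q_\pm$. We choose $M$ after them, in (4.7), and then fix a sufficiently small $\varepsilon$.

### 4.2. Bounded orbits and tilted arcs

**Lemma 4.1.** *There is $C_0$ such that, for every $J$ and every profile on an interval of length at least one, the model system has an orbit with $|p|\le C_0$ on the whole interval.*

*Proof.* Let $\mathcal L(\theta,v,x)$ be the Legendre transform of $h$ in $p$. By (4.3) it is convex in $v$, satisfies $|\partial_\theta\mathcal L|\le C_f$, and differs from $(v-\omega)^2/(2\kappa)$ by at most $C_f$. Since it is periodic in $\theta$, the direct method gives a minimizer of $\int\mathcal L(\theta,\theta',x)\,dx$ with free endpoints. The minimizer is an orbit.

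On any unit subinterval we may replace it by an affine function with slope in $[\omega,\omega+1)$, and translate the subsequent part by an integer. Minimality gives $\int(\theta'-\omega)^2\le1+4\kappa C_f$ over this subinterval. Hence $\kappa|p|\le1+(1+4\kappa C_f)^{1/2}$ at one of its points. The lemma follows from $|p'|\le C_f$. $\square$

Let $B\ge1$ be the constant chosen in section 4.3, and let $W$ be the even integer given by $W/2=\lceil B(C_0+1)\rceil+1$. We call an arc *tilted* if, for some number $\theta_0$, it satisfies
$$
\Big|p-\frac{\theta-\theta_0}B\Big|<1,\qquad |\theta-\theta_0|<\frac W2+2, \tag{4.4}
$$
and $\theta-\theta_0$ takes values both below $-W/2-1$ and above $W/2+1$. Then $|p|<C_0+6$ along the arc.

All these inequalities are strict, so tilted subarcs can be chosen with rational endpoints. We make each selection below measurable by taking the first admissible choice in a fixed enumeration.

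A tilted arc has the following *crossing property*. For any real $\theta_*$, an integer translate of the arc has a subarc that joins the line $\theta=\theta_*$ to the line $\theta=\theta_*+W$ and is otherwise strictly between them. It satisfies $p<-C_0$ at its left end and $p>C_0$ at its right end. To see this, translate the arc so that $\theta_*-\theta_0\in[-W/2-1,-W/2)$, and use (4.4).

Let $\iota(\rho,\sigma,H)=(\rho,-\sigma,H)$ be the reversal of direction. It acts as $(\theta,p)\mapsto(-\theta,p)$. Let $\Lambda$ be a Lipschitz constant of the model vector field in $(\theta,p,J)$.

**Lemma 4.2.** *There is $d_1>0$ with the following property. Let $\xi$ be a tilted arc on which $J$ takes values in an interval $S$. Suppose that $x_1-x_0\ge1$ and*
$$
\Delta:=|S|\,e^{\Lambda(x_1-x_0)}\le1/4 .
$$
*Then, for every profile:*

*(i) The arc $\Phi_{x_0,x_1}\xi$ meets $\mathcal W$ and has diameter at least $d_1$.*

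*(ii) If $\tilde\xi$ is an arc such that $\iota\tilde\xi$ is tilted, then some point of $\Phi_{x_0,x_1}\xi$ in $\mathcal W$ and some point of $\tilde\xi$ have coordinates $(\theta\bmod1,p)$ that differ by at most $\Delta$.*

*Proof.* We first freeze the flux at one value in $S$, and let the $(\theta,p)$ coordinates of $\xi$ evolve under the corresponding model system. Let $(\theta_*,p_*)$ be the orbit of Lemma 4.1, and put
$$
y=\theta-\theta_*(x),\qquad w=p-p_*(x).
$$
The crossing property gives a subarc, parameterized by $s\in[0,1]$, such that at $x_0$ we have
$$
y=0,\ w<0\quad(s=0),\qquad 0<y<W\quad(0<s<1),\qquad y=W,\ w>0\quad(s=1).
$$

When $y$ is an integer, $y'$ has the sign of $w$, because $h$ is periodic in $\theta$ and uniformly convex in $p$. Moreover $w\ne0$ there, since otherwise the orbit would be an integer translate of $(\theta_*,p_*)$. The orbits therefore cross the lines $y=0$ and $y=W$ transversally.

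Let $O_0$ and $O_W$ be the sets of $s\in(0,1)$ whose orbit first reaches the boundary of the strip strictly before $x_1$, at $y=0$ and at $y=W$ respectively. These sets are open and disjoint. The first contains all $s$ near $0$, and the second contains all $s$ near $1$. Put
$$
s_2=\inf O_W,\qquad s_1=\sup\big(O_0\cap(0,s_2)\big).
$$
The interval $[s_1,s_2]$ meets neither set, so its orbits satisfy $0<y<W$ on $[x_0,x_1)$. By continuity the orbit of $s_1$ reaches $y=0$ and that of $s_2$ reaches $y=W$, necessarily at $x_1$. Thus at $x_1$ the image of $[s_1,s_2]$ runs inside the strip from a point with $y=0$, $w<0$ to a point with $y=W$, $w>0$.

By (4.3) we have $|y'-\kappa w|\le2$. For these orbits, each unit interval therefore contains a point where $\kappa|w|\le W+2$. Hence
$$
|p|\le C_1:=C_0+(W+2)/\kappa+C_f\qquad\text{on }[x_0,x_1].
$$

The crossing property of $\iota\tilde\xi$ gives a subarc of a translate of $\tilde\xi$ that runs inside the same strip at $x_1$, from $y=0$, $w>0$ to $y=W$, $w<0$. The two paths have their ends in opposite order on the two boundary lines, so they intersect.

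We now restore the true value of $J$ on each orbit. By Gronwall's inequality this changes $(\theta,p)$ by at most $\Delta$. Since $M\ge C_1+1$, the orbits stay in the window and solve (2.3). This proves (ii).

Their final angles cover an interval of length at least $1/2$. By compactness, two points of $\mathcal W$ whose angles differ by $1/2$ are at distance at least some $d_1>0$. This proves (i). $\square$

### 4.3. Creation of tilted arcs

We modulate the medium in resonance with the oscillator, by taking
$$
q_{\rm res}(x)=q_c-\delta\,v(x)\cos(2\pi\omega x),\qquad |v|\le1, \tag{4.5}
$$
where $v$ is piecewise continuous and independent of $\varepsilon$. In the variables $\varphi=\theta-\omega x$ and $p$, the model vector field is Lipschitz uniformly in $\varepsilon$. Since $f'$ is odd, its average over the fast phase is
$$
\varphi'=\kappa p,\qquad p'=\delta\mu\,v(x)\sin2\pi\varphi,\qquad \mu=\int_0^1f'(\theta)\sin2\pi\theta\,d\theta>0. \tag{4.6}
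$$
By the Riemann–Lebesgue lemma and Gronwall's inequality, the orbits converge to those of (4.6) as $\varepsilon\to0$. The convergence is uniform in $J$, on bounded intervals and for bounded initial data.

Let $(\bar\varphi,\bar p)$ solve
$$
\bar\varphi'=\kappa\bar p,\qquad \bar p'=\delta\mu\sin^22\pi\bar\varphi,\qquad (\bar\varphi,\bar p)(0)=(1/4,0).
$$
Then $\bar p$ is positive and nondecreasing for $x>0$, so $\bar\varphi\to\infty$. The identity $\kappa\bar p^2/2=\delta\mu\int_{1/4}^{\bar\varphi}\sin^22\pi\varphi\,d\varphi$ shows that $\bar p\to\infty$. Choose an integer $\ell_1$ with $\bar p(\ell_1)>C_0+6$. Set $v=\sin2\pi\bar\varphi$ on $[0,\ell_1]$, and $v=0$ afterwards.

Both $(\bar\varphi,\bar p)$ and $(-\bar\varphi,-\bar p)$ solve (4.6) on $[0,\ell_1]$. There is therefore $\eta\in(0,1)$ such that the orbits that start at $\varphi=\pm1/4$, $|p|\le\eta$, satisfy $\pm p(\ell_1)>C_0+6$. At $\ell_1$, the image of the box
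$$
Q=[-1/4,1/4]\times[-\eta,\eta]
$$
lies in a strip $|\varphi|\le D$. Choose an integer $\ell_2$ such that $B:=\kappa\ell_2\ge\max(1,2D)$. At $\ell_1+\ell_2$ the image of $Q$ lies in $|p-\varphi/B|\le1/2$, and the images of its right and left sides satisfy $\pm\varphi>W/2+2$. We set
$$
M=C_1+C_0+6+C_f(\ell_1+\ell_2), \tag{4.7}
$$
so that the model orbits from $Q$ stay in the window up to $\ell_1+\ell_2$.

Call an arc *flat* if $|p|\le\eta$ along it and $\theta$ covers an interval of length at least $4$. A flat arc has three disjoint subarcs that cross integer translates of $Q$ from side to side. For small $\varepsilon$, the preceding construction and Lemma 2.1(i) give the following.

**Lemma 4.3.** *For every profile close enough to $q_{\rm res}$ on $[0,\ell_1+\ell_2]$, the image of every flat arc has three disjoint tilted subarcs.*

The next two lemmas are proved in Appendices A and B.

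**Lemma 4.4.** *Let $K\subset X$ be compact and $d>0$. There are an integer $\ell$ and a number $\alpha>0$ such that the following holds for every arc $\xi$ that meets $K$ and has diameter at least $d$, and for every integer $n$. Given $\mathcal F_n$, with probability at least $\alpha$ there is an integer $n'\in(n,n+\ell]$ such that $\Phi_{n,n'}\xi$ has three disjoint tilted subarcs.*

**Lemma 4.5.** *If $z\in X$ has positive flux, then $\liminf_{n\to\infty}H(\Phi_{0,n}z)<\infty$ almost surely.*

**Corollary 4.6.** *Let $Z$ be either the curve $\Gamma_0(S)$, where $S\subset(0,kA^2)$ is a compact interval of positive length, or an open disk in $X_J$ with $J>0$. Almost surely, $\Phi_{0,n}Z$ contains a tilted arc for some integer $n$.*

*Proof.* Fix $z\in Z$ and a compact subset $K$ of its slice. Whenever $\Phi_{0,n}z\in K$, the diameter of $\Phi_{0,n}Z$ is bounded below by a positive constant. In the first case this is because the flux is conserved, and in the second because the area is conserved.

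At each such $n$, Lemma 4.4 shows that the event in the statement has probability at least $\alpha$ given $\mathcal F_n$. By Lévy's zero-one law, it occurs almost surely on the event that the orbit of $z$ visits $K$ infinitely often. We let $K$ increase and apply Lemma 4.5. $\square$

### 4.4. Proof of Theorem 3.1

Fix $\zeta>0$ and $J_0\in kA^2U$.

**The illuminated end.** The minimum of $\mathcal I$ on $X_{J_0}$ is $J_0/k<A^2$. We can therefore choose open disks $D^\pm$ with compact closures in $X_{J_0}$, such that $\pm(\mathcal I-A^2)>0$ on the closure of $D^\pm$.

The map $\iota$ conjugates the backward flow from $L$ to the forward flow in the medium $q(L-\cdot)$, which has the law of $q$. We apply Corollary 4.6 to $\iota D^\pm$. It gives an integer $m$ such that, for every $L\ge m$, with probability at least $1-\zeta$ there are integers $m_\pm\le m$ and arcs $\xi^\pm$ satisfying
$$
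\iota\xi^\pm\text{ is tilted},\qquad \Phi_{L-m_\pm,L}\,\xi^\pm\subset D^\pm. \tag{4.8}
$$
By Gronwall's inequality there is a deterministic $r>0$ with the following property. If a point of $\mathcal W$ has each of its coordinates $(\theta,p,J)$ within $r$ of those of a point of $\xi^\pm$, then its image under $\Phi_{L-m_\pm,L}$ satisfies $\pm(\mathcal I-A^2)>0$.

**A tree of intervals.** A *seed* is a pair $(S,n)$, with $n$ an integer, such that $\Gamma_n|_S$ is tilted. Take a compact interval $S_*\subset kA^2U$ that contains $J_0$ and has length $2^{-j_0}\le r$, with $j_0$ large. By Corollary 4.6 there is almost surely a first integer $n_0$ at which a seed $(S_0,n_0)$ with $S_0\subset S_*$ exists. This seed is the root of the tree.

Given a seed $(S,n)$, let $n'>n$ be the first integer at which $\Gamma_{n'}|_S$ has three disjoint tilted subarcs. The two with the shortest parameter intervals are the children of $(S,n)$. Each has length at most $|S|/2$. If there is no such integer, we put $n'=\infty$. The construction does not depend on $L$.

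We select a branch $(S_j,n_j)$, $j\ge0$, by tossing fair coins independently of the medium. Then $|S_j|\le2^{-j-j_0}$. Put
$$
Y_j=n_{j+1}-n_j,\qquad G_j=\sqrt{j+j_0}.
$$
For large $j_0$ we have $|S_j|e^{\Lambda G_j}\le1/4$ for all $j$. By Lemma 4.2(i), the arc $\Gamma_n|_{S_j}$ meets $\mathcal W$ and has diameter at least $d_1$ whenever $1\le n-n_j\le G_j$, whatever the medium.

We can thus apply Lemma 4.4, with $K=\mathcal W$ and $d=d_1$, at the ranges $n_j+1,\ n_j+1+\ell,\ n_j+1+2\ell$, and so on. On $\{n_j<\infty\}$, given the medium up to $n_j$ and the first $j$ tosses, this yields
$$
\mathbb P(Y_j>g\mid\cdot\,)\le C'e^{-c'g},\qquad 0\le g\le G_j. \tag{4.9}
$$
The constants do not depend on $U$, $\zeta$ or $j_0$. We take $j_0$ so large that $\sum_jC'e^{-c'G_j}\le\zeta$.

By (4.9), the variables $\min(Y_j,G_j)$, set to zero when $n_j=\infty$, have bounded conditional moments of every order. The strong law of large numbers for martingales gives a constant $C_2$, again independent of $U,\zeta,j_0$, such that with probability at least $1-\zeta$,
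$$
Y_j\le G_j\ \text{ for all }j,\qquad \sum_{i<j}Y_i^5\le C_2\,j\ \text{ for all large }j. \tag{4.10}
$$

Let $j_L=\lfloor L/(2C_2)\rfloor$. Call a branch *good* if $n_0^5\le L$ and (4.10) holds, the second inequality being valid for all $j\ge j_L$. For large $L$ the random branch is good with probability at least $1-2\zeta$. By Markov's inequality, with probability at least $1-4\zeta$ the medium is such that at least half of the branches are good. The good branches then pass through at least $2^{j_L-1}$ seeds of generation $j_L$, and the intervals of these seeds are disjoint.

**A solution on each good branch.** Suppose that (4.8) holds, and consider a good branch. For large $L$ we have
$$
n_{j_L}\le L^{1/5}+L/2\le L-m-1.
$$
Let $j\ge j_L$ be the last generation with $n_j\le L-m-1$. Then $1\le L-m_\pm-n_j\le m+1+G_j$. Moreover
$$
|S_j|\,e^{\Lambda(m+1+G_j)}\le\min(r,1/4)
$$
for large $L$, uniformly in $j\ge j_L$.

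We apply Lemma 4.2(ii) to $\Gamma_{n_j}|_{S_j}$ and $\xi^\pm$ on the interval $[n_j,L-m_\pm]$. By the choice of $r$, there are $J^\pm\in S_j$ such that
$$
\mathcal I(\Gamma_L(J^-))<A^2<\mathcal I(\Gamma_L(J^+)).
$$
Hence (2.7) has a root in $S_j\subset S_{j_L}$, and the corresponding solution has $T\in U$.

This solution lies in $\mathcal W$ at the ranges $n_0,\dots,n_j$. Using (2.4), (4.10) and $j\le L$, we obtain for large $L$ that
$$
\int_0^LH\,dx\le C''\Big[(1+n_0)^5+\sum_{i\le j}Y_i^5+(m+1)^5\Big]\le CL,
$$
with $C$ independent of $U$ and $\zeta$.

We have found $2^{j_L-1}$ solutions that satisfy (3.1), with probability at least $1-5\zeta$. Since $\zeta$ is arbitrary, the theorem follows with $c=(\log2)/(3C_2)$. $\square$

### 4.5. Proof of Theorem 3.2

**The linear propagator.** We use the theorems of Furstenberg and Le Page [1, Part A, Chapters II and V], in the following form. Let $g_i$ be independent, identically distributed matrices whose support generates a dense subgroup of $SL(2,\mathbb R)$, and suppose that $\mathbb E\|g_1\|^\tau<\infty$ for some $\tau>0$. Then there is $\gamma'>0$ such that, for every $\zeta>0$, the probability that
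$$
\big|\log|g_n\cdots g_1v|-\gamma'n\big|>\zeta n
$$
is exponentially small in $n$, uniformly in the unit vector $v$.

This applies to the transfer matrices of the layers, because the generators for $q_-$ and $q_+$ generate the Lie algebra of $SL(2,\mathbb R)$. Let $\mathbf P(x,y)$ be the propagator of $\psi''+q\psi=0$ from $x$ to $y$. It satisfies $\|\mathbf P(x,y)\|\le e^{C|y-x|}$. The number of layers in $(x,y)$ and the lengths of the two incomplete layers obey exponential deviation bounds. With $\gamma=\lambda\gamma'$ we obtain
$$
\mathbb P\Big(\big|\log|\mathbf P(x,y)v|-\gamma(y-x)\big|>\zeta(y-x)\ \Big|\ \mathcal F_x\Big)\le C_\zeta e^{-c_\zeta(y-x)}. \tag{4.11}
$$
Let $u_0(x)=\mathbf P(0,x)(1,-ik)^{\mathsf T}$. By (2.6), $T_L^{\rm lin}$ is comparable to $|u_0(L)|^{-2}$. It follows that $L^{-1}\log T_L^{\rm lin}\to-2\gamma$ in probability.

**The linear regime.** Fix $\zeta>0$. There is $C_3\ge1$ such that, for each $x_*>0$, with probability at least $1-\zeta$,
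$$
\|\mathbf P(x,y)\|\le C_3e^{5\gamma(x_*-x)/4},\qquad |u_0(y)|\le C_3e^{-3\gamma(x_*-y)/4}|u_0(x_*)| \tag{4.12}
$$
for all $0\le x\le y\le x_*$.

To see this, it suffices to consider $x$ and $y$ at integer distance from $x_*$, and bounded distances are absorbed in $C_3$. The first bound is deterministic when $y-x$ is less than a small multiple of $x_*-x$. In the remaining cases we apply (4.11) and sum the probabilities. For the second bound we apply (4.11) to the larger of the real and imaginary parts of $u_0(y)$, and sum again.

The nonlinear solution $u=(\psi,\psi')^{\mathsf T}$ with $A_t=s>0$ satisfies
$$
u(y)=s\,u_0(y)-\int_0^y\mathbf P(x,y)\,\big(0,|\psi|^2\psi\big)^{\mathsf T}dx .
$$
Put $d=s|u_0(x_*)|$. As long as $|u(x)|\le2C_3d\,e^{-3\gamma(x_*-x)/4}$, the integral is bounded by $8C_3^4\gamma^{-1}d^3e^{-\gamma(x_*-y)}$. Choose $d_0$ such that $16C_3^4d_0^2\le\gamma$, and such that $|u|\le2d_0$ implies $\mathcal I<A^2$. A continuity argument shows that, on the event (4.12),
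$$
\frac12\le\frac{|u(x_*)|}{s\,|u_0(x_*)|}\le\frac32\qquad\text{for }0<s\le\frac{d_0}{|u_0(x_*)|}. \tag{4.13}
$$

**The lower bound.** Take $x_*=L$. By (4.13), no solution has $|A_t|\le d_0/|u_0(L)|$. Thus $\min\mathcal T_L\ge c_\zeta T_L^{\rm lin}$ with probability at least $1-\zeta$.

**The upper bound.** Let $K=\{z\in X:d_0/2\le|u|\le2d_0\}$, and let $d$ be the distance from $K$ to the set $\{|u|\le d_0/4\}$. Take $\ell$ and $\alpha$ from Lemma 4.4, and choose $i_0$ with $(1-\alpha)^{i_0/2}\le\zeta$. For $1\le i\le i_0$ put
$$
x_i=\lfloor L\rfloor-1-i\ell,\qquad s_i=d_0/|u_0(x_i)| .
$$
Call $i$ *favorable* if $s_i\le A$ and (4.12) holds with $x_*=x_i$. This event belongs to $\mathcal F_{x_i}$, and for large $L$ it has probability at least $1-2\zeta$. Hence at least half of the indices are favorable, with probability at least $1-4\zeta$.

For a favorable $i$, consider the arc formed at $x_i$ by the solutions with $s\in[s_i/8,s_i]$. By (4.13) it meets $K$ and has diameter at least $d$. We apply Lemma 4.4 at the favorable ranges, in increasing order. With probability at least $1-5\zeta$ we obtain a seed $(S,n)$ such that
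$$
1\le L-n\le i_0\ell+2,\qquad S\subset(0,ks_i^2]\subset\big(0,C_\zeta|u_0(L)|^{-2}\big].
$$
The length of $S$ tends to zero in probability. By Lemma 4.2(i), with probability at least $1-6\zeta$ there is $J\in S$ with $\Gamma_L(J)\in\mathcal W$, and hence with $\mathcal I(\Gamma_L(J))>A^2$. Equation (2.7) then has a root in $(0,J)$, so $\min\mathcal T_L\le C_\zeta T_L^{\rm lin}$. $\square$

### 4.6. Proof of Proposition 3.3

Define $X$ with $A=A_1$. The vector field (2.3) has bounded derivatives where $H$ is bounded. The vector field (4.1) has bounded derivatives with respect to $(\theta,e,J^2)$ in the whole region where $H$ is large.

We measure tangent vectors with the Euclidean norm of the first coordinates for small $H$, and with that of the second coordinates for large $H$. On a compact transition region we interpolate smoothly. The logarithm of the norm of $\partial_J\Gamma_x(J)$ then has a bounded derivative in $x$.

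The return to the original coordinates costs a power of $H$, and $H\le C(1+L)^4$ by (2.4). Therefore
$$
|\partial_J\,\mathcal I(\Gamma_L(J))|\le Ce^{CL},\qquad 0<J\le kA_1^2 .
$$
By the area formula, $\int_0^{A_1}N_L(A)\,2A\,dA$ is at most the integral of this derivative over $(0,kA_1^2]$. This proves the estimate. The last assertion follows from Markov's inequality and the Borel–Cantelli lemma in the variable $A$. $\square$

## 5. Summary

We have described the fixed input problem for a long, randomly layered slab with a focusing Kerr nonlinearity. The smallest transmission coefficient is comparable to the linear one, the largest tends to one, and the others become dense in between. The number of solutions grows exponentially with the length of the slab. No smallness or largeness is assumed of the disorder, the nonlinearity or the frequency.

The mechanism has two parts. Resonant stretches of the medium, which occur at a positive rate, multiply the tilted pieces of the curve of outgoing waves. Between these stretches, the pieces are held at bounded energy by orbits of minimal action.

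The results concern stationary solutions of the continuum equation with Poisson interfaces. They do not cover lattice models, and they do not say which solutions are stable for the time dependent equation.

## Appendix A. Proof of Lemma 4.4

We use three successive profiles. The first brings a point of the arc to the center of the window, the second produces a flat subarc, and the third is $q_{\rm res}$. Throughout, $E=H+q_c\rho$, so that
$$
E'=-(q-q_c)\,\sigma. \tag{A.1}
$$

### A.1. Steering one point

We show that every $z\in X_J$ can be brought to $p=0$ by some profile.

For $q\equiv q_c$, each level set of $E$ in $X_J$ is a single orbit. This orbit is periodic and nonconstant, except possibly at the lowest level and, when $J=0$, at the level $E=0$. For $J>0$ this follows from the formula
$$
E=\frac{\sigma^2}{4\rho}+\frac{J^2}\rho+q_c\rho+\frac{\rho^2}2
$$
and the strict convexity of the sum of the last three terms. For $J=0$ it is the phase portrait of the real Duffing equation, modulo the sign of $\psi$. Every level above $\inf_{X_J}E$ contains a point with $\sigma\ne0$.

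No point of $X$ is an equilibrium for both $q_c$ and $q_+$. From $z$ we can therefore reach a point with $\sigma\neq0$. By (A.1), the values of $E$ that can be reached form an interval of positive length. Apart from at most two values, the corresponding level sets can be reached in their entirety.

Suppose that this interval has a finite endpoint above $\inf_{X_J}E$. Take a point $z_*$ on that level with $\sigma\ne0$. Since $\partial_\sigma E\neq0$ at $z_*$, points arbitrarily close to $z_*$ can be reached. From all these points, (A.1) allows us to raise or lower $E$ by a fixed amount, which is a contradiction.

Thus all levels above the infimum are reached. A point with $p=0$ lies on a periodic level, so it can be reached.

### A.2. Separating two frequencies

For $|p|\le1$, let $\Omega(z)$ be the reciprocal of the period of the orbit of $z$ for $q\equiv q_c$. This orbit is a level curve of $h$. By (4.3) it is a graph over $\theta$, on which $p$ varies by $O(\varepsilon)$. Hence
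$$
\Omega=\omega+\kappa p+O(\varepsilon),\qquad |\theta(x)-\theta(0)-\Omega x|\le1. \tag{A.2}
$$
The period is $\int_0^1d\theta/\partial_ph$. Its derivative with respect to the value of $h$ is $-\int_0^1\partial_p^2h\,(\partial_ph)^{-3}d\theta<0$. So $\Omega$ is a function of $(E,J)$ with $\partial_E\Omega>0$.

Put
$$
\mathcal N=\{|p|\le1,\ |\Omega-\omega|\le\kappa\eta/2\},\qquad \mathcal N_0=\{|p|<1,\ |\Omega-\omega|<\kappa\eta/4\}.
$$
For small $\varepsilon$, both sets are invariant under the flow of $q_c$. The set $\mathcal N$ is compact and lies in $\{|p|<\eta\}$, and $\mathcal N_0$ contains $\{p=0\}$.

We claim that for any $z_1\ne z_2$ there is a profile of integer length after which
$$
z_1\in\mathcal N_0,\qquad\text{and either }z_2\notin\mathcal N\ \text{ or }\ \Omega(z_2)\ne\Omega(z_1). \tag{A.3}
$$
The length can always be completed to an integer with $q\equiv q_c$. We first bring $z_1$ to $p=0$. If (A.3) fails, then both points lie in $\mathcal N$ and have the same frequency.

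In this case, apply $q_c$ over a length $x$, and then $q_+$ over a short length $\tau$. Let $\rho_i(x)$ denote the first component of the orbit of $z_i$ under $q_c$. By (A.1), the derivative of $\Omega(z_i)$ at $\tau=0$ is $-\delta\,\partial_E\Omega(z_i)\,\rho_i'(x)$. If the two derivatives differ for some $x$, we obtain (A.3).

Otherwise $\rho_2=c_1\rho_1+c_2$ identically, with $c_1>0$. Both functions solve
$$
\rho_i''=2E_i-4q_c\rho_i-3\rho_i^2,
$$
and $\rho_1$ is not constant. Comparing the powers of $\rho_1$ gives $c_1=1$, then $c_2=0$, and then $E_1=E_2$. This means that $z_1=z_2$, a contradiction. The claim is proved.

### A.3. Producing a flat subarc

Choose $d_2<d/2$, smaller than the distance from $K$ to the origin. The arc $\xi$ contains a pair of points with $z_1\in K$ and $|z_2-z_1|=d_2$. The set of all such pairs is compact, and (A.3) is an open condition on the pair and on the profile.

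We thus obtain finitely many neighborhoods of profiles and a number $d_3\in(0,\kappa\eta/4)$ with the following property. For each pair there is one of these neighborhoods such that, for all its profiles, (A.3) holds with the last alternative strengthened to $|\Omega(z_2)-\Omega(z_1)|\ge d_3$.

After such a profile, the image of $\xi$ has a subarc in $\mathcal N$ whose endpoints have frequencies that differ by at least $d_3$. Indeed, follow the image from $z_1$ until it reaches $z_2$ or first leaves $\mathcal N$. In the second case $|\Omega-\omega|=\kappa\eta/2$ at the exit point.

If this subarc is not already flat, the lifted angles of its endpoints differ by less than $4$. We then apply $q_c$ over an integer length $\ell_3>11/d_3$. By (A.2) the angles now differ by more than $5$, and the subarc is still in $\mathcal N$. It is therefore flat. By Lemma 2.1(i) and the compactness of $\mathcal N$, its image is also flat for all profiles in a fixed neighborhood of $q_c$.

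Finally we apply Lemma 4.3. Each of the three stages has bounded length, and requires the medium to lie in one of finitely many fixed neighborhoods. By Lemma 2.1(ii), the conditional probability that all stages succeed has a positive lower bound that does not depend on $\xi$. $\square$

## Appendix B. Proof of Lemma 4.5

Fix $J>0$ and let $\mathfrak m$ be the area measure on $X_J$. The states $z_n$ at successive interfaces form a Markov chain with transition operator
$$
\mathcal P=\int R_q\,\nu(dq),\qquad R_qg=\lambda\int_0^\infty e^{-\lambda x}\,g\circ\Phi_q^x\,dx,
$$
where $\Phi_q^x$ is the flow for constant $q$. The chain preserves $\mathfrak m$. By (2.4), it suffices to show that the escape event $\{H(z_n)\to\infty\}$ has probability zero for every starting point.

### B.1. A sector condition

For constant $q$, the orbits in $X_J$ are periodic, with periods bounded uniformly in $q\in[q_-,q_+]$. Indeed, along an orbit
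$$
\sigma^2=2(r_3-\rho)(\rho-r_2)(\rho-r_1),\qquad r_1<0<r_2\le r_3,
$$
where $r_1r_2r_3=-2J^2$ and $r_1+r_2+r_3=-2q$. The period is at most $2\pi/\sqrt{2(r_2-r_1)}$. If $r_2-r_1\le1$, then $r_3\le1+2|q|$, and $(r_2-r_1)^2\ge8J^2/r_3$ is bounded below.

Let $\Pi_q$ be the average over these orbits, which is an orthogonal projection in $L^2(\mathfrak m)$. On an orbit of period $\tau$, the operator $R_q$ multiplies the $n$th Fourier mode by $\lambda/(\lambda-2\pi in/\tau)$. For $n\neq0$ this number has modulus at most $1-c_0$, for some $c_0>0$. Put
$$
\mathcal E(g,u)=\langle g,(1-\mathcal P)u\rangle,\qquad [g]^2=\int\|g-\Pi_qg\|^2\,\nu(dq).
$$
For real functions we obtain
$$
\mathcal E(u,u)\ge c_0[u]^2,\qquad|\mathcal E(g,u)|\le2[g][u]. \tag{B.1}
$$

Let $g_r=\chi(H/r)$, where $\chi$ is Lipschitz, equal to one on $[0,1]$ and zero on $[2,\infty)$. The quantity $H+q\rho$ is constant on orbits, and $\rho\le\sqrt{2H}$. For large $r$, any orbit on which $g_r$ is not constant therefore lies in $\{H\le3r\}$, and $g_r$ oscillates on it by $O(r^{-1/2})$. The set $\{H\le3r\}$ has area $O(r^{3/4})$. Hence
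$$
[g_r]^2\le Cr^{-1/4}. \tag{B.2}
$$

### B.2. Almost every starting point

Suppose that escape has positive probability for a set of starting points of positive area. Take a compact set $K$ that meets this set in positive area, and decompose the escape event according to the last visit to $K$. Since $\mathfrak m$ is invariant, we find $\zeta>0$ and a set $D\subset K$ of positive area from which the chain never returns to $K$ with probability at least $\zeta$. Then $\sum_n\mathcal P^n1_D\le1/\zeta$ everywhere.

For $1/2<s<1$ let $u=\sum_ns^n\mathcal P^n1_D\in L^2(\mathfrak m)$. It satisfies
$$
(1-s)u+s(1-\mathcal P)u=1_D.
$$
Pairing with $u$ gives $(1-s)\|u\|^2+s\,\mathcal E(u,u)\le\mathfrak m(D)/\zeta$. We pair next with $g_r$, which equals one on $K$ for large $r$. By (B.1),
$$
\mathfrak m(D)\le C\sqrt{1-s}\,\|g_r\|+C\,[g_r],
$$
with $C$ independent of $s$ and $r$. Letting $s\to1$ and then $r\to\infty$, we get $\mathfrak m(D)=0$ from (B.2). This contradiction shows that the escape probability vanishes almost everywhere.

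### B.3. Every starting point

Let $q\ne\tilde q$, and suppose that $z$ is not the equilibrium for $q$. By (2.5), the Jacobian of $(x,\tilde x)\mapsto\Phi_{\tilde q}^{\tilde x}\Phi_q^xz$ in the coordinates $(a,a')$ is $\pm(q-\tilde q)\,aa'$, evaluated at $\Phi_q^xz$. It vanishes only for a discrete set of $x$. The state after two layers with these values and exponential thicknesses therefore has an absolutely continuous law. If $z$ is the equilibrium for $q$, then it is not the equilibrium for $\tilde q$, and the same argument applies one layer later.

Almost surely there are three consecutive layers in which each value differs from the preceding one. Given the values in all the layers, the law of the state after these three is absolutely continuous. By section B.2, the escape probability is zero. $\square$
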